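\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{quest}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SDP}{\mathrm{SDP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\tM}{\widetilde M}
\newcommand{\fpca}{\textsc{Fair-PCA}}

\title{The Approximation Threshold of Fair PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fair-PCA asks for one $d$-dimensional subspace that retains as much variance as possible for the worst-off of $k$ groups. The problem is NP-hard, and the approximation guarantee obtained from extreme points of its semidefinite relaxation is vacuous when $d$ is below $\sqrt k$.

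Our main result determines the best polynomial-time approximation ratio for all $d\le k^{1/2-\eps}$, assuming $\mathrm{NP}\not\subseteq\mathrm{BPP}$. The ratio is the number $t\in(0,1)$ that solves $(te^{1-t})^{d/2}=d^2/k^{1+o(1)}$. It equals $k^{-(2+o(1))/d}$ when $d=o(\log k)$, an explicit constant when $d$ is proportional to $\log k$, and $1-(2+o(1))\sqrt{\ln(k/d^2)/d}$ for larger $d$. Except for bounded $d$, the algorithm is a deterministic local search over subspaces. Its analysis also shows that every local maximum of Nash social welfare is within a factor $1-2/d$ of the optimum, for any number of groups.
\end{abstract}

\section{Introduction}

Principal Component Analysis (PCA) summarizes a data set by the low-dimensional subspace that retains the most variance. When the data comes from several populations, this subspace may describe some of them much better than others. Samadi et al.~\cite{STMSV} and Tantipongpipat et al.~\cite{TSSMV} observed this on real data, and proposed to judge a subspace by the group that it serves worst.

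\paragraph{Fair dimensionality reduction.}
Group $i$ has a data matrix $A_i$ with $n$ columns, and we put $B_i=A_i^TA_i\succeq0$. Let $\PP_d$ be the set of orthogonal projections of rank $d$ in $\R^n$. The projection $P$ retains variance $\an{B_i,P}=\tr(B_iP)$ for group $i$. The problem introduced in \cite{TSSMV} is
\[
\OPT=\max_{P\in\PP_d}\ \min_{1\le i\le k}\ \an{B_i,P}.\tag{\fpca}
\]
Its semidefinite relaxation is
\[
\SDP=\max_{0\preceq X\preceq I,\ \tr X=d}\ \min_{1\le i\le k}\ \an{B_i,X}.
\]

\paragraph{The complexity of \fpca.}
Tantipongpipat et al.\ asked for the complexity of this problem. They solved it for two groups, proved it NP-hard when $k$ is part of the input, and gave an approximation ratio of $1-O(\sqrt k)/d$. That ratio says nothing when $d$ is below $\sqrt k$. This is a natural range, since intersecting a few attributes produces many groups while the target dimension is meant to be small.

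\begin{quest}
Given $k$ groups and exactly $d$ dimensions, what fraction of the optimum can be guaranteed in polynomial time?
\end{quest}

\paragraph{Summary of contributions.}
\begin{enumerate}
\item We give a polynomial-time algorithm whose ratio is, up to lower-order terms, the $d^2/k$ quantile of a normalized $\chi^2$ variable with $d$ degrees of freedom.
\item We prove a matching hardness result for all $d\le k^{1/2-\eps}$.
\item We bound the quality of every local optimum of Nash social welfare and of other power means.
\end{enumerate}

\subsection{Summary of technical results}

Let $\Lambda(t)=t-1-\ln t$. For $K\ge1$, define $\tau(K,d)\in(0,1]$ by
\[
\tfrac d2\,\Lambda(\tau(K,d))=\ln K .
\]
This is the level at which the Chernoff bound for $\Pr[\chi^2_d/d\le\tau]$ equals $1/K$. It decreases in $K$. We will use the elementary bounds
\begin{equation}\label{eq:tau}
e^{-1}K^{-2/d}\le\tau(K,d)\le K^{-2/d},\qquad \frac{s^2}2\le\Lambda(1-s)\le\frac{s^2}{2(1-s)}\quad(0\le s<1).
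\end{equation}

\begin{theorem}\label{thm:alg}
Fix $\eps\in(0,\frac12)$. There is a polynomial-time algorithm that, for all sufficiently large $k$ and all $d\le k^{1/2-\eps}$, returns $P\in\PP_d$ with
\[
\min_i\an{B_i,P}\ \ge\ \tau(k^{1+\eps}/d^2,\,d)\cdot\SDP .
\]
It is deterministic if $d\ge2+8/\eps$. Otherwise it succeeds with probability at least $1/2$.
\end{theorem}

\begin{theorem}\label{thm:hard}
Fix $\eps\in(0,\frac12)$ and a function $d(k)\le k^{1/2-\eps}$ computable in time polynomial in $k$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no randomized polynomial-time algorithm achieves ratio $\tau(k^{1-\eps}/d^2,\,d)$ on all instances of \fpca{} with $k$ sufficiently large and $d=d(k)$.
\end{theorem}

Since $\eps$ is arbitrary, the two theorems give the following thresholds.

\begin{center}
\begin{tabular}{ll}\toprule
Target dimension & Best polynomial-time ratio\\\midrule
$d=o(\log k)$ & $k^{-(2+o(1))/d}$\\
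$d\sim c\ln k$ & the solution $t<1$ of $t-1-\ln t=2/c$\\
$\omega(\log k)\le d\le k^{1/2-\Omega(1)}$ & $1-(2+o(1))\sqrt{\ln(k/d^2)/d}$\\\bottomrule
\end{tabular}
\end{center}

We do not determine the threshold for $d\ge k^{1/2-o(1)}$. The simplest form of the algorithm does, however, have a guarantee for every $k$ and every $d\ge3$.

\begin{theorem}\label{thm:plain}
For $d\ge3$, a deterministic polynomial-time algorithm finds $P\in\PP_d$ whose value, divided by $\SDP$, is at least
\[
\tau\big((6k)^{d/(d-2)},d\big)\ \ge\ 1-2\sqrt{\ln(6k)/(d-2)} .
\]
\end{theorem}

Thus the dependence on $k$ drops from $\sqrt k$ in \cite{TSSMV} to $\sqrt{\log k}$. A constant ratio is possible when $d=\Omega(\log k)$, and by Theorem~\ref{thm:hard} it is impossible when $d=o(\log k)$.

Our analysis applies to the other welfare objectives of \cite{TSSMV} as well. For $p<1$, the \emph{$p$-mean welfare} of $X$ is $(\frac1k\sum_i\an{B_i,X}^p)^{1/p}$. For $p=0$ it is the geometric mean, which is Nash social welfare.

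\begin{theorem}\label{thm:nsw}
Let $1-d/2<p<1$. Let $P$ be a local maximum of the $p$-mean welfare over $\PP_d$ at which every group has positive variance. Then the welfare of $P$ is at least $1-2(1-p)/d$ times the welfare of any $X$ with $0\preceq X\preceq I$ and $\tr X=d$.
\end{theorem}

\subsection{Techniques}

\paragraph{Local optima and annealing.}
Normalize a relaxed solution $X$ so that $\an{B_i,X}=1$, and write $z_i=\an{B_i,P}$. We show that every local minimum of $\sum_iz_i^{-q}$ on $\PP_d$ satisfies
\[
\sum_iz_i^{-q-1}\ \le\ \frac d{d-2q-2}\sum_iz_i^{-q}.
\]
The negative moments of $\chi^2_d/d$ satisfy the same recurrence with equality. We therefore raise $q$ slowly and re-optimize at each step. The result is as good as a Gaussian sketch, and it is a true projection of rank $d$.

\paragraph{Saving a factor $d^2$ in the number of groups.}
We make the potential much steeper for the few worst groups. While there are far fewer than $d^2$ of them, we can test local optimality with rotations that do not affect them to first order. This argument needs $X$ to be far from every projection. When $X$ is close to one, we round its large and small eigenvalues separately.

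\paragraph{Hardness.}
From a formula we build a random data point $a$. If the formula is satisfiable, some subspace retains a large variance for nearly every sample. If not, then for every $P$ the variable $a^TPa$ has essentially the lower tail of $\chi^2_d$. The main difficulty is to prove this with the exact exponent when $d$ grows, since $P$ may mix all parts of the instance. We do so by an explicit change of measure. Sampling then produces the groups, and a union bound over subspaces costs the same factor $d^2$.

\subsection{Organization}
Section~\ref{sec:local} studies local optima and proves Theorem~\ref{thm:nsw}. Section~\ref{sec:anneal} gives the algorithm and proves Theorems~\ref{thm:plain} and~\ref{thm:alg}. Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}. Two proofs from that section are deferred to Appendix~\ref{app}.

\subsection{Related work}

\paragraph{Optimization.}
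The guarantee of \cite{TSSMV} extends Pataki's bound on the rank of extreme points~\cite{Pat}. For $d=1$, Luo et al.~\cite{LSTZ} showed that the gap of the relaxation is $\Theta(k^2)$. So, Ye and Zhang~\cite{SYZ} analyzed Gaussian rank reduction without the constraint $X\preceq I$. We use their rounding for bounded $d$. For larger $d$, rescaling its output to satisfy $X\preceq I$ can lose a constant factor. Mei et al.~\cite{MMMO} proved approximation guarantees for local optima of a different rank-constrained program. Protecting a few dangerous constraints by restricting the direction of motion is an idea from discrepancy theory \cite{Spe,LM}. Our use of it is closest to the regularization method of Pesenti and Vladu~\cite{PV}.

\paragraph{Hardness of approximation.}
Karnin et al.~\cite{KLLSW} ruled out an approximation scheme for $d=1$. Song et al.~\cite{SVWZ} studied the min-max reconstruction error, which is a different approximation problem. Peregudin~\cite{Per} obtained sharp thresholds in each fixed dimension for power means of projected volumes, including ranges in which no constant ratio is possible.

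Our reductions use several known ideas. The subspace built from smooth label cover, and its decoding, are due to Guruswami et al.~\cite{GRSW} and Bri\"et, Regev and Saket~\cite{BRS}. The reduction for small $d$ draws on hardness proofs for lattice problems~\cite{ABSS}, on distributions that are periodic in a hidden direction~\cite{BRST}, and on amplification by random sums~\cite{HV}. Our change of measure is a discrete version of F\"ollmer's drift; see~\cite{Leh}.

\section{Local optima of multi-criteria potentials}\label{sec:local}

In this section we compare local optima over $\PP_d$ with solutions of the relaxation. Throughout, $L=\ln k$, $d<n$, and $\poly$ denotes a polynomial in $n$ and $k$. We describe algorithms in real arithmetic. Every step tolerates inverse-polynomial errors, so polynomially many bits suffice.

Let $f$ be a smooth, convex, strictly monotone function on $(0,\infty)$. For $P\in\PP_d$ with all $z_i=\an{B_i,P}>0$, put
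\[
\Phi(P)=\sum_if(z_i),\qquad M=-\sum_if'(z_i)B_i .
\]
The \emph{stiffness} of group $i$ is $z_if''(z_i)/|f'(z_i)|$.

Choose orthonormal bases $(u_a)$ of the range of $P$ and $(v_b)$ of its kernel that diagonalize the two diagonal blocks of $M$. For $Z\in\R^{d\times(n-d)}$, rotate $P$ by $\exp(\theta\sum_{a,b}Z_{ab}(v_bu_a^T-u_av_b^T))$. Write $\beta_i(Z)=\sum_{a,b}Z_{ab}u_a^TB_iv_b$. Differentiating at $\theta=0$ gives
\[
\Phi'=-2\sum_{a,b}Z_{ab}\,u_a^TMv_b,\qquad
\Phi''=4\sum_if''(z_i)\beta_i(Z)^2-2\sum_{a,b}Z_{ab}^2\,(v_b^TMv_b-u_a^TMu_a).
\]
Call $P$ \emph{$\eta$-critical} if $|\Phi'|\le2\eta$ and $\Phi''\ge-2\eta$ whenever $\|Z\|_F=1$. Local minima are $0$-critical. For an $\eta$-critical $P$, define
\[
\tM=PMP+(I-P)M(I-P)+\eta P .
\]
Then $\|\tM-M\|\le2\eta$. Let $\mu_a$ and $\nu_b$ be the eigenvalues of $\tM$ at $u_a$ and $v_b$, and let $\nu=\max_b\nu_b$. The second-order condition becomes
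\begin{equation}\label{eq:second}
\sum_{a,b}Z_{ab}^2(\nu_b-\mu_a)\le2\sum_if''(z_i)\beta_i(Z)^2\qquad\text{for all }Z .
\end{equation}
Let $A\succeq0$ be supported on the range of $P$ and $C\succeq0$ on its kernel. Substitute $Z=A^{1/2}GC^{1/2}$ and sum over an orthonormal basis of matrices $G$. The terms $\beta_i^2$ sum to $\tr(AB_iCB_i)\le\an{A,B_i}\an{C,B_i}$, so
\begin{equation}\label{eq:avg}
\tr A\,\an{\tM,C}-\tr C\,\an{\tM,A}\le2\sum_if''(z_i)\an{A,B_i}\an{C,B_i}.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $P$ be $\eta$-critical, with every stiffness at most $\kappa$, and let $0\preceq X\preceq I$. Then
\begin{equation}\label{eq:basic}
\an{\tM,X-P}\le2\kappa|\nu|+(\tr X-d)\,\nu .
\end{equation}
If moreover $f$ is decreasing, $\kappa<d/2$ and $\tr X=d$, then
\begin{equation}\label{eq:ratio}
\nu\le\frac{\an{\tM,P}}{d-2\kappa}\qquad\text{and}\qquad\an{\tM,X}\le\frac{\an{\tM,P}}{1-2\kappa/d}.
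\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be the vector $v_b$ with $\nu_b=\nu$. Apply \eqref{eq:avg} with $C=vv^T$ and $A=\sum_{a\in S}u_au_a^T$. Since $\an{A,B_i}\le z_i$, every $S\subseteq[d]$ satisfies
\[
\sum_{a\in S}(\nu-\mu_a)\le2\kappa\sum_i|f'(z_i)|\,v^TB_iv=2\kappa|\nu| .
\]
Hence $\sum_a(\nu-\mu_a)_+\le2\kappa|\nu|$. The positive eigenvalues of $\tM-\nu I$ are among the $\mu_a-\nu$. Therefore
\[
\an{\tM,X}\le\nu\tr X+\sum_a(\mu_a-\nu)_+=(\tr X-d)\nu+\sum_a\mu_a+\sum_a(\nu-\mu_a)_+,
\]
which gives \eqref{eq:basic}. If $f$ is decreasing then $\nu\ge0$, and $S=[d]$ gives the first bound in \eqref{eq:ratio}. The second follows from it and \eqref{eq:basic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nsw}]
The projection $P$ is a local minimum of $\Phi$ for $f(z)=-z^p/p$, or $f(z)=-\ln z$ if $p=0$. The stiffness is $1-p$, and $M=\sum_iz_i^{p-1}B_i$. The $p$-mean is concave and homogeneous of degree one, so it lies below its tangent plane at $(z_i)$. This says that the welfare of $X$ is at most $\an{M,X}/\an{M,P}$ times that of $P$. Now apply \eqref{eq:ratio} with $\eta=0$.
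\end{proof}

The next lemma allows a few groups to be much stiffer than the rest.

\begin{lemma}\label{lem:robust}
Let $f$ be decreasing and let $P$ be $\eta$-critical with all $z_i\ge\frac12$. Suppose every stiffness is at most $\kappa'<d/2$, and all but $r$ of them are at most $\kappa$. Let $0\preceq X\preceq I$ satisfy $\tr X=d$, $\an{B_i,X}=1$ for all $i$, and $V:=d-\tr X^2>0$. Then
\[
\an{\tM,X-P}\le\frac{2\kappa+56\,r\kappa'/V^2}{d-2\kappa'}\,\an{\tM,P}.
\]
\end{lemma}

\begin{proof}
Let $A=P(I-X)P$ and $C=(I-P)X(I-P)$. Both have norm at most $1$ and trace $m=d-\an{P,X}$. Since $2m-V=\|P-X\|_F^2$, we have $m\ge V/2$. Put $\bar\mu=\an{\tM,A}/m$ and $\bar\nu=\an{\tM,C}/m$. Then $\an{\tM,X-P}=m(\bar\nu-\bar\mu)$, so we may assume $\bar\nu>\bar\mu$.

We first bound $g=\max_a(\nu-\mu_a)_+$. With $v$ as before, \eqref{eq:avg} for the pair $(A,vv^T)$ gives
\[
m(\nu-\bar\nu)\le m(\nu-\bar\mu)\le2\kappa'\nu .
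\]
Next, $C\preceq2X+2PXP\preceq2X+2P$, so $\an{C,B_i}\le2+2z_i\le6z_i$. Hence \eqref{eq:avg} for the pair $(u_au_a^T,C)$ gives
\[
m(\bar\nu-\mu_a)\le12\kappa'\sum_i|f'(z_i)|\,u_a^TB_iu_a\le12\kappa'\mu_a .
\]
Adding the two bounds for those $a$ with $\mu_a\le\nu$, we get $g\le14\kappa'\nu/m$.

Now substitute $Z=A^{1/2}GC^{1/2}$ in \eqref{eq:second}. Consider the subspace of matrices $G$ on which $\beta_i(Z)=0$ for the $r$ exceptional groups, and sum over an orthonormal basis of it. The subspace has codimension at most $r$, and the left side of \eqref{eq:second} is at most $g\|G\|_F^2$. So the left sides sum to at least $m^2(\bar\nu-\bar\mu)-rg$. The right sides sum to at most $2\kappa\sum_i|f'(z_i)|\an{C,B_i}\le2\kappa m\nu$. Thus
\[
\an{\tM,X-P}\le2\kappa\nu+rg/m\le(2\kappa+14r\kappa'/m^2)\,\nu .
\]
Finish with $m\ge V/2$ and the first bound in \eqref{eq:ratio}.
\end{proof}

\begin{lemma}\label{lem:search}
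Suppose the eigenvalues of all $B_i$ lie in $[1/\poly,\poly]$. Suppose also that $f>0$ and $|f'|,|f''|,|f'''|\le\poly\cdot f$ on the possible values of the $z_i$. Given $P$ and $\eta_0\ge1/\poly$, we can find in polynomial time an $\eta_0\Phi(P')$-critical $P'$ with $\Phi(P')\le\Phi(P)$.
\end{lemma}

\begin{proof}
If the current point is not critical, the gradient or an eigenvector of the Hessian gives a unit $Z$ that violates the definition. Choose its sign so that $\Phi'\le0$. The first three derivatives of $\Phi$ along the rotation are at most $\poly\cdot\Phi$. By Taylor's theorem, a rotation by a suitable inverse-polynomial angle multiplies $\Phi$ by at most $1-1/\poly$. The range of $\ln\Phi$ has polynomial length, so polynomially many steps suffice.
\end{proof}

In all our applications $|\an{M,P}|\ge\Phi/\poly$. By choosing $\eta_0$ small, we can therefore replace $\tM$ by $M$ in the conclusions above, at a relative error that is any desired inverse polynomial. We call such errors \emph{negligible}.

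\section{Annealed rounding with applications to \fpca}\label{sec:anneal}

In this section we prove Theorems~\ref{thm:plain} and~\ref{thm:alg}. We may assume that no $B_i$ is zero. Let $\eta_1$ be a small inverse polynomial, and compute a $(1-\eta_1)$-optimal solution $X_0$ of the relaxation. Set $X=(1-\eta_1)X_0+\eta_1\frac dnI$, and replace each $B_i$ by
\[
(1-\eta_1)B_i/\an{B_i,X}+(\eta_1/d)I .
\]
Now $\an{B_i,X}=1$ for all $i$, and the eigenvalues of $X$ and of each $B_i$ lie in $[1/\poly,\poly]$. A projection of value $z\le1$ in the new instance has value at least $(z-3\eta_1)\SDP$ in the old one.

The algorithm takes a function $F$, which is either $e^y$ or $e^y+e^{Ly}$. It also takes a number $0<Q\le d$ and a schedule $a:[0,Q]\to\R$ with $|a'|,|a''|\le\poly$. Its potentials are
\[
\Phi_q(P)=\sum_iF(y_i),\qquad y_i=q\ln(1/z_i)-a(q).
\]
The value $\Phi_0=kF(-a(0))$ does not depend on $P$. Differentiation shows that, for $\Phi_q$,
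\begin{equation}\label{eq:stiff}
M=q\sum_i\frac{F'(y_i)}{z_i}B_i,\qquad\text{and group $i$ has stiffness }1+q\,\frac{F''(y_i)}{F'(y_i)} .
\end{equation}

\begin{algorithm}[h]
\caption{Annealed local search}\label{alg}
\begin{algorithmic}[1]
\State Choose any $P\in\PP_d$ and a small inverse-polynomial step $\delta$ that divides $Q$.
\For{$q=\delta,2\delta,\dots,Q$}
\State Starting from $P$, move to a critical point of $\Phi_q$ using Lemma~\ref{lem:search}.
\EndFor
\State Return $P$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:anneal}
Suppose that for all $q\in(0,Q]$ and $\eta\ge0$, every $\eta$-critical point of $\Phi_q$ with $\Phi_q(P)\le2\Phi_0$ satisfies $\an{\tM,X}\le e^{a'(q)}\an{\tM,P}$. Then Algorithm~\ref{alg} returns $P$ with $\Phi_Q(P)\le2\Phi_0$.
\end{lemma}

\begin{proof}
We have $\an{M,P}=q\sum_iF'(y_i)$ and $\an{M,X}=q\sum_iF'(y_i)/z_i$. By Jensen's inequality,
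\[
\partial_q\Phi_q(P)=\sum_iF'(y_i)\big(\ln(1/z_i)-a'(q)\big)\le\Big(\sum_iF'(y_i)\Big)\Big(\ln\frac{\an{M,X}}{\an{M,P}}-a'(q)\Big).
\]
So at a critical point with $\Phi_q\le2\Phi_0$, the derivative $\partial_q\ln\Phi_q$ is at most a negligible quantity. The first two derivatives of $\ln\Phi_q$ in $q$ are polynomially bounded. Thus the first increase of $q$ raises $\ln\Phi$ by at most $\delta\cdot\poly$, and each later one by at most $\delta^2\cdot\poly$. Local search never raises it. By induction the total increase stays below $\ln2$ when $\delta$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plain}]
Let $\alpha=d/2$, $K=(6k)^{d/(d-2)}$ and $t=\tau(K,d)$. By \eqref{eq:tau}, $t\ge1/\poly$ and $\ln(1/t)\le1+(\ln K)/\alpha$. The function $h(x)=\ln((1-x/\alpha)/t)$ decreases from $\ln(1/t)$ to $0$ on $[0,\alpha(1-t)]$. Its integral over this interval is $\alpha\Lambda(t)=\ln K$. Since
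\[
\ln K-\ln(1/t)\ge(1-2/d)\ln K-1=\ln(6k/e)>0,
\]
the number $Q=\alpha(1-t)-1$ is positive, and $\int_1^{Q+1}h\ge\ln(6k/e)$.

Take $F(y)=e^y$, $a(0)=0$ and $a'(q)=-\ln(1-(q+1)/\alpha)$. The stiffness is $q+1<d/2$, so \eqref{eq:ratio} is exactly the hypothesis of Lemma~\ref{lem:anneal}. The output satisfies $Q\ln(1/z_i)\le a(Q)+\ln(2k)$ for all $i$. Also $Q\ln(1/t)-a(Q)=\int_1^{Q+1}h$. Hence $Q\ln(z_i/t)\ge\ln(3/e)>0$, and this slack absorbs the loss $3\eta_1$. The last inequality in the theorem follows from \eqref{eq:tau}.
\end{proof}

\subsection{Polynomially large target dimension}

\begin{proposition}\label{prop:large}
Fix $\eps>0$. If $k^{\eps/4}\le d\le k^{1/2-\eps}$, a deterministic polynomial-time algorithm achieves ratio $1-(2+o(1))\sqrt{\ln(k/d^2)/d}$ against $\SDP$, as $k\to\infty$.
\end{proposition}

For solutions that are nearly projections, we need two one-sided rounding statements.

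\begin{lemma}\label{lem:slack}
Let the matrices $B_i$ and $Y\preceq I$ have eigenvalues in $[1/\poly,\poly]$. Let $2\le q\le\poly$ and $\gamma=(2k)^{1/q}$. In polynomial time we can find
\begin{enumerate}
\item[(a)] a projection $P$ of rank at most $\tr Y+2q+3$ with $\an{B_i,P}\ge\an{B_i,Y}/\gamma$ for all $i$;
\item[(b)] a projection $R$ of rank at least $\tr Y-2q$ with $\an{B_i,R}\le\gamma\an{B_i,Y}$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Scale so that $\an{B_i,Y}=1$. For (a), use rank $\lceil\tr Y+2(q+1)\rceil$ and $f(z)=z^{-q}$. If this rank is at least the dimension, take $P=I$ instead. Here $\kappa=q+1$ and $\nu\ge0$, so the right side of \eqref{eq:basic} is at most $0$. Up to a negligible error, a critical point therefore has $\sum_iz_i^{-q-1}\le\sum_iz_i^{-q}$. H\"older's inequality gives $\sum_iz_i^{-q}\le2k$.

For (b), use rank $\lfloor\tr Y-2(q-1)\rfloor$ and $f(z)=z^q$. If this rank is not positive, take $R=0$ instead. Here $\kappa=q-1$ and $\nu\le0$, so the right side of \eqref{eq:basic} is again at most $0$. In the same way we get $\sum_iz_i^q\le\sum_iz_i^{q-1}$ up to a negligible error, and then $\sum_iz_i^q\le2k$.
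\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Let $K=k/d^2$ and $V=d-\tr X^2$. Note that $2\eps L\le\ln K\le L$, and that $d$ exceeds every fixed power of $L$.

\emph{Case $V\ge d/L$.} Take $F(y)=e^y+e^{Ly}$, $r=d^2/L^4$, $Q=\sqrt{d\ln K}$ and
\[
a(q)=\ln(k/r)+(1+c_0/L)\,q^2/d+50L^2q/d,
\]
where $c_0$ is a large absolute constant. Then $\Phi_0\le2r$. We check the hypothesis of Lemma~\ref{lem:anneal} at a critical point with $\Phi_q\le4r$.

We have $F''/F'\le L$ everywhere, so every stiffness is at most $\kappa'=qL+1$. For $q\le10L$, \eqref{eq:ratio} bounds $\an{\tM,X-P}/\an{\tM,P}$ by $2\kappa'/(d-2\kappa')\le50L^2/d\le a'(q)$.

Let $10L\le q\le Q$. From $e^{Ly_i}\le4r\le k$ we get $y_i\le1$. Hence
\begin{equation}\label{eq:zbound}
\ln(1/z_i)\le(a(q)+1)/q\le\tfrac1{10}+o(1),
\end{equation}
and so $z_i\ge\frac12$. At most $4er\le11r$ groups have $y_i>-1$. For all other groups,
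\[
F''/F'\le1+L^2e^{-(L-1)}\le1+1/L,
\]
so their stiffness is at most $\kappa=q(1+2/L)$. Now $r\kappa'/V^2=O(q/L)$ and $\kappa'=o(d/L)$. Lemma~\ref{lem:robust} gives
\[
\frac{\an{\tM,X-P}}{\an{\tM,P}}\le\frac{2q}d\big(1+O(1/L)\big)\le a'(q).
\]
Since $1+a'\le e^{a'}$, the hypothesis holds. For the output, the first inequality of \eqref{eq:zbound} at $q=Q$ gives
\[
1-z_i\le\frac{a(Q)+1}Q=(2+o(1))\sqrt{\frac{\ln K}d}.
\]

\emph{Case $V<d/L$.} Split $X=X_+\oplus X_-$ into the parts with eigenvalues above $\frac12$ and at most $\frac12$. Let $h$ be the dimension of the first part. Put $m_+=h-\tr X_+$ and $m_-=\tr X_-$. Then $m_\pm\le2V<2d/L$ and $h-m_++m_-=d$, so $h\ge d/2$.

Use Lemma~\ref{lem:slack} with $q=\sqrt d$, compressing the $B_i$ to each part. Here $\gamma-1=O(L/\sqrt d)$, so $(\gamma-1)m_\pm=O(\sqrt d)$. Part (a) with $Y=\gamma X_-$ gives a projection $P_-$ of rank at most $m_-+O(\sqrt d)$ with $\an{B_i,P_-}\ge\an{B_i,X_-}$.

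Let $\delta=c_1/\sqrt d$ for a constant $c_1$. Part (b) with $Y=(I-X_++\delta I)/\gamma$ gives a projection $R$ of rank at least $m_++c_1\sqrt d/4-O(\sqrt d)$. The implied constants do not depend on $c_1$. The projection $P_+=I-R$ satisfies
\[
\an{B_i,P_+}\ge\an{B_i,X_+-\delta I}\ge(1-2\delta)\an{B_i,X_+}.
\]
For large $c_1$, the rank of $P_+\oplus P_-$ is at most $d$, and we extend it to rank $d$. Its value is at least $1-2\delta=1-o(\sqrt{\ln K/d})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Suppose $d\ge k^{\eps/4}$. By \eqref{eq:tau},
\[
1-\tau(k^{1+\eps}/d^2,d)\ge(2-o(1))\sqrt{(1+\eps)\ln(k/d^2)/d},
\]
so Proposition~\ref{prop:large} applies. For smaller $d$ it suffices to reach $\tau(k^{1+\eps/2},d)$. Theorem~\ref{thm:plain} does this when $d\ge2+8/\eps$ and $k$ is large.

For the remaining bounded values of $d$ we use Gaussian rounding \cite{SYZ}. Let $G$ be an $n\times d$ standard Gaussian matrix and $Y=X^{1/2}GG^TX^{1/2}/d$. Each $\an{B_i,Y}$ is a convex combination of variables distributed as $\chi^2_d/d$. By Jensen's inequality it obeys the same Chernoff bound. So with probability at least $\frac34$, all $\an{B_i,Y}\ge\tau(4k,d)$. With probability at least $\frac34$, also $\tr Y\le4d$. In that case any $P\in\PP_d$ whose range contains that of $Y$ has $P\succeq Y/(4d)$. Finally, by \eqref{eq:tau}, $\tau(4k,d)/(4d)\ge2\tau(k^{1+\eps/2},d)$ for large $k$.
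\end{proof}

\section{Hardness of approximation}\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard}. Given a 3-CNF formula of size $N$, we set $k=N^C$ and $d=d(k)$, where the integer $C$ depends only on $\eps$. Asymptotic notation refers to $N\to\infty$.

We use one of two reductions, depending on the size of $\ell=2L/d$. Each constructs a Euclidean space $\HH$ and a random linear functional on $\HH$, which we identify with a vector. The size of the construction is at most $N^{C_0}$, where $C_0$ depends only on $\eps$. We take $C\ge8C_0/\eps$, so that $\dim\HH\le k^{\eps/8}$.

The instance lives in $\HH^d$, whose $d$ summands we call \emph{blocks}. A \emph{random group} is $aa^T$, where $a=(a_1,\dots,a_d)$ consists of independent copies of the functional. We write $W(P)=a^TPa$.

\begin{lemma}\label{lem:sample}
Consider an instance with at least $k/2$ independent random groups, where $\E|a|^2\le k^2$. Let the other groups be fixed, with norm at most $k^2$. Suppose that for every $P\in\PP_d$, either some fixed group has value at most $w$, or
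\[
\Pr[W(P)\le w]\ge d^2k^{-1+\eps/4}.
\]
Then $\OPT\le w+k^{-5}$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Take a net of the $n\times d$ matrices with orthonormal columns. By the volume bound, this gives a $k^{-10}$-net of $\PP_d$ in operator norm of size $\exp(O(ndL))$. Here $nd\le d^2k^{\eps/8}$. A given net point has value above $w$ with probability at most $\exp(-d^2k^{\eps/4}/2)$. So with probability $1-o(1)$, none does. By Markov's inequality, all groups have norm at most $k^4$ with probability $1-o(1)$. The bound then extends from the net to $\PP_d$.
\end{proof}

\subsection{Sublogarithmic target dimension}\label{sec:small}

Here we assume $\ell\ge\ell_0$, where $\ell_0\ge2$ is a large constant that depends on $\eps$. In particular $d\le L$.

A \emph{projection game} is a bipartite graph with label sets $\Sigma$ and $\Sigma'$ for its two sides, and a map $p_e:\Sigma\to\Sigma'$ for each edge. A labeling satisfies $e=(u,v)$ if $p_e$ sends the label of $u$ to the label of $v$. The value of the game is the largest fraction of edges that a labeling satisfies.

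Moshkovitz and Raz~\cite{MR} reduce a formula of size $N$, for any $\zeta=\zeta(N)\le\frac14$, to a projection game with $N^{1+o(1)}\zeta^{-O(1)}$ edges and at most $\exp(\zeta^{-b_0})$ labels. Here $b_0$ is an absolute integer constant. The value is $1$ if the formula is satisfiable and at most $\zeta$ otherwise. Dinur and Steurer~\cite{DS} show that $j$-fold parallel repetition lowers a value of at most $\zeta$ to at most $(4\zeta)^{j/4}$.

Let $m$ be an odd integer in $[8\ell+60,8\ell+62]$, so that $m=O(\log N)$. Take $\zeta=m^{-1/(2b_0)}/4$ and $j=24b_0$. We obtain a game with $e^{O(\sqrt m)}$ labels and size $N^{O(1)}$, with absolute implied constants for large $N$. If the formula is unsatisfiable, its value is at most $m^{-3}\le1/(2m^2)$.

\paragraph{The reduction.}
An element $y\in\HH$ assigns a vector $y_u\in\R^\Sigma$ or $y_v\in\R^{\Sigma'}$ to each non-isolated vertex. Its norm is given by $\|y\|^2=\E_{e=(u,v)}(|y_u|^2+|y_v|^2)$. Extend $p_e$ to a linear map $\R^\Sigma\to\R^{\Sigma'}$. For a uniformly random edge $e=(u,v)$, let
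\[
b(y)=r\cdot y_u+m^{-1}g\cdot y_u+g'\cdot(p_ey_u-y_v).
\]
Here $g,g'$ are standard Gaussian vectors, and each coordinate of $r$ is a sum of $R=16|\Sigma|+1$ random signs, all independent. Then $\E\,b(y)^2\le20|\Sigma|\|y\|^2$.

The functional $a_1$ is zero with probability $\delta=e^{-m/8}$. Otherwise it is a sum of $m$ independent copies of $b$. All $k$ groups are random.

\paragraph{Completeness.}
Let $x\in\HH$ consist of the indicator vectors of a satisfying labeling, so that $\|x\|^2=2$. Unless $a_1$ was set to zero, $a_1(x)$ is an odd integer plus a Gaussian of variance $1/m$. Hence $\Pr[|a_1(x)|<\frac12]\le3\delta$.

Let $P$ project onto the $d$ copies of $x$, one in each block. Then $W(P)=\frac12\sum_ja_j(x)^2$. This is at least $d/16$ unless half of the terms have $|a_j(x)|<\frac12$. That event has probability at most $(12\delta)^{d/2}\le1/(10k)$. So $\OPT\ge d/16$ with probability at least $0.9$.

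\paragraph{Soundness.}
Suppose the formula is unsatisfiable.

\begin{lemma}\label{lem:fourier}
With $S=20m^2|\Sigma|$, every $y\in\HH$ satisfies $\E\cos a_1(y)\ge\exp(-S\|y\|^2/2)$.
\end{lemma}

\begin{proof}
We have $\E\cos b(y)=\E_e\varphi_e$, where
\[
\varphi_e=\prod_{i\in\Sigma}\cos(y_{ui})^R\cdot e^{-|y_u|^2/(2m^2)}\cdot e^{-|p_ey_u-y_v|^2/2}.
\]
At each vertex, let $z$ be a nearest integer vector to $y/\pi$. Call $e$ \emph{bad} if $\varphi_e<-\frac12$. For a bad edge, all three factors exceed $\frac12$ in absolute value. Since $R$ is odd, the coordinates of $z_u$ have odd sum.

The inequality $|\cos x|\le\exp(-\mathrm{dist}(x,\pi\mathbb Z)^2/2)$ gives $R|y_u-\pi z_u|^2<1.4$. So $\|y_u-\pi z_u\|_1<0.3$. The third factor gives $|p_ey_u-y_v|<1.2$. Together, $\|y_v-\pi p_ez_u\|_\infty<1.5<\pi/2$, which means $z_v=p_ez_u$. In particular $z_v$ has odd sum, so it is nonzero. The second factor gives $|y_u|^2<1.4m^2$, so $z_u$ has fewer than $m^2$ nonzero coordinates.

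Label each vertex by a random element of the support of its vector $z$, when that support is nonempty. Every bad edge is then satisfied with probability at least $m^{-2}$. So at most half of the edges are bad, and $\E\cos b(y)\ge-\frac34$. As $m$ is odd,
\[
\E\cos a_1(y)\ge\delta-(3/4)^m\ge\delta/2\ge e^{-m/2}.
\]
Also $\E\cos a_1(y)\ge1-\frac12\E a_1(y)^2\ge1-x$, where $x=10m|\Sigma|\|y\|^2$. The first bound is at least $e^{-mx}$ when $x\ge\frac12$, and the second is at least $e^{-mx}$ when $x\le\frac12$.
\end{proof}

Write $P=UU^T$ with $U^TU=I_d$, and let $g$ be standard Gaussian in $\R^d$. The blocks of $a$ are independent and symmetric, and $\|Ug\|=|g|$. So for $\lambda>0$,
\[
\E e^{-\lambda W(P)/2}=\E_g\prod_{j=1}^d\E\cos a_j\big(\sqrt\lambda\,(Ug)_j\big)\ge\E_ge^{-\lambda S|g|^2/2}=(1+\lambda S)^{-d/2}.
\]
Choose $\lambda$ with $1+\lambda S=e^{(1-\eps/2)\ell}$, and put $w=2L/\lambda$. Then
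\[
\Pr[W(P)\le w]\ge k^{-1+\eps/2}-e^{-\lambda w/2}=k^{-1+\eps/2}-k^{-1}\ge d^2k^{-1+\eps/4}.
\]
By Lemma~\ref{lem:sample}, $\OPT\le w+k^{-5}$ with probability $1-o(1)$. Since $S=e^{O(\sqrt\ell)}$, a large enough $\ell_0$ and \eqref{eq:tau} give
\begin{equation}\label{eq:gap1}
\frac w{d/16}=\frac{16\,\ell S}{e^{(1-\eps/2)\ell}-1}\le\tfrac12e^{-1-(1-\eps)\ell}\le\tfrac12\,\tau(k^{1-\eps}/d^2,d).
\end{equation}

\subsection{Logarithmic and larger target dimension}\label{sec:big}

Now assume $\ell<\ell_0$. Define
\[
t=\tau(k^{1-\eps/2}/d^2,d),\qquad s=1-t,\qquad J=d\Lambda(t),\qquad t_0=e^{-1-\ell_0},\qquad\rho=\eps t_0/40 .
\]
Then $J=2\ln(k^{1-\eps/2}/d^2)$. Using \eqref{eq:tau} and $d\le k^{1/2-\eps}$, we have
\begin{equation}\label{eq:J}
t\ge t_0,\qquad3\eps L\le J\le2L,\qquad s^2d/2\le J\le s^2d/(2t_0).
\end{equation}
For $t'=\tau(k^{1-\eps}/d^2,d)$ we have $\Lambda(t)-\Lambda(t')=\eps L/d\ge\eps s^2/4$. Also $|\Lambda'|\le s/t_0$ on $[t,1]$. Hence
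\begin{equation}\label{eq:tprime}
t'\ge t+10\rho s .
\end{equation}

We reduce from \emph{smooth label cover}. An instance is a regular graph $(\mathcal V,\mathcal E)$ with a label set $\Sigma$ and a map $p_{ev}:\Sigma\to\Sigma'$ for each edge $e$ and endpoint $v$. A labeling satisfies $e=\{v,v'\}$ if the labels of $v$ and $v'$ have the same image under $p_{ev}$ and $p_{ev'}$.

\begin{theorem}[\cite{GRSW}, as stated in \cite{BRS}]\label{thm:slc}
For every $\zeta>0$ there is $\Delta=\Delta(\zeta)$ such that the following holds for every $\gamma>0$. It is NP-hard to distinguish satisfiable instances from instances in which every labeling satisfies less than a $\zeta$ fraction of the edges, even when:
\begin{enumerate}
\item the sizes of $\Sigma$ and $\Sigma'$ depend only on $\zeta$ and $\gamma$, and every fiber of $p_{ev}$ has size at most $\Delta$;
\item for each $v$ and distinct $i,i'\in\Sigma$, at most a $\gamma$ fraction of the edges $e\ni v$ have $p_{ev}(i)=p_{ev}(i')$;
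\item every vertex set of density $\alpha$ spans at least $\alpha^2|\mathcal E|/2$ edges.
\end{enumerate}
\end{theorem}

Call a family $(u_{vi})_{v\in\mathcal V,i\in\Sigma}$ of numbers or vectors \emph{consistent} if, for all edges $e=\{v,v'\}$ and all $j\in\Sigma'$,
\[
\sum_{i:\,p_{ev}(i)=j}u_{vi}=\sum_{i:\,p_{ev'}(i)=j}u_{v'i}.
\]
The following is the decoding argument of \cite{GRSW,BRS}, applied to vectors.

\begin{lemma}\label{lem:decode}
For all $m,\eta,\alpha>0$ we can choose $\zeta$ and $\gamma$ so that the following holds for unsatisfiable instances. In every consistent family of vectors, of any dimension, fewer than $\alpha|\mathcal V|$ vertices satisfy both $\sum_i|u_{vi}|^2\le m$ and $\max_i|u_{vi}|^2>\eta$.
\end{lemma}

An \emph{$\omega$-noisy sign} is a variable $\sqrt{1-\omega^2}\,\sigma+\omega g$, where $\sigma$ is a random sign and $g$ is an independent standard Gaussian. The next proposition shows that sums of short vectors with noisy signs have the Gaussian lower tail.

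\begin{proposition}\label{prop:tilt}
For all $t_0,\rho,\omega\in(0,1)$ there are $\eta,J_0>0$ with the following property. Let $t\in[t_0,1)$, $s=1-t$ and $J=d\Lambda(t)\ge J_0$. Let $u_1,u_2,\dots$ be finitely many vectors in $\R^d$ such that
\[
G:=t\sum_i|u_i|^2+s\sum_{i:\,|u_i|^2>\eta}|u_i|^2\le d\qquad\text{and}\qquad\Big\|\sum_iu_iu_i^T\Big\|_F^2\le d\sqrt J .
\]
If $c_1,c_2,\dots$ are independent $\omega$-noisy signs, then
\[
\Pr\Big[\,\Big|\sum_ic_iu_i\Big|^2\le G+\rho sd\,\Big]\ge\tfrac12e^{-(1+\rho)J/2}.
\]
\end{proposition}

Both statements are proved in Appendix~\ref{app}.

\paragraph{The reduction.}
We choose constants in the following order. Let $A=1/(\rho\eps t_0)$. Choose $\omega$ with $\beta:=\omega^2\le\frac12$ and $5\beta Ae^A\le\rho/2$. Take $\eta$ from Proposition~\ref{prop:tilt}. Put $m=4/(\beta\rho)$ and $\alpha=\rho/m$, and take $\zeta,\gamma$ from Lemma~\ref{lem:decode}.

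Let $\HH$ be the space of consistent families $y$ of real numbers, with $\|y\|^2=\E_v|y_v|^2$. If $\HH=0$, the formula is unsatisfiable and we stop. To draw $a_j$, first draw $v_j$. It is a dummy symbol with probability $\beta$, and otherwise a uniformly random vertex. If $v_j$ is the dummy, set $a_j=0$. Otherwise set
\[
a_j(y)=(1-\beta)^{-1/2}\sum_{i\in\Sigma}c_{ji}\,y_{v_ji},
\]
with independent $\omega$-noisy signs $c_{ji}$. Thus $\E\,a_j(y)^2=\|y\|^2$.

For each block $j$ and vertex $v$ we include one fixed group, the quadratic form $y\mapsto d\,|y_{jv}|^2$ on $\HH^d$. The remaining $k-d|\mathcal V|\ge k/2$ groups are random.

\paragraph{Completeness.}
Let $x\in\HH$ be the unit vector of indicators of a satisfying labeling, and let $P$ project onto its $d$ copies. Each fixed group has value $d$. A random group has value $\sum_jY_j$, where the $Y_j=a_j(x)^2$ are independent with mean $1$. A noisy sign has fourth moment at most $1+4\beta$, so $\mathrm{Var}\,Y_j\le10\beta$.

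Since $1-Y_j\le1$, we have $\E e^{\lambda(1-Y_j)}\le\exp(5\beta\lambda^2e^\lambda)$ for $\lambda\ge0$. Taking $\lambda=As$ and using \eqref{eq:J},
\[
\Pr\Big[\sum_jY_j<(1-\rho s)d\Big]\le e^{-A\rho s^2d/2}\le k^{-3}.
\]
Hence $\OPT\ge(1-\rho s)d$ with probability $1-o(1)$.

\paragraph{Soundness.}
Suppose the formula is unsatisfiable. Fix $P\in\PP_d$ for which every fixed group has value at least $td$. We show that
\begin{equation}\label{eq:sound}
\Pr[W(P)\le(t+5\rho s)d]\ge d^2k^{-1+\eps/4}.
\end{equation}

Let $y^1,\dots,y^d$ be an orthonormal basis of the range of $P$. Define vectors in $\R^d$ by
\[
u_{jvi}=(1-\beta)^{-1/2}(y^1_{jvi},\dots,y^d_{jvi}),
\]
and let $u_{jvi}=0$ when $v$ is the dummy. For each $j$ these vectors form a consistent family. Moreover,
\[
W(P)=\Big|\sum_{j,i}c_{ji}u_{jv_ji}\Big|^2,\qquad\E\sum_{j,i}u_{jv_ji}u_{jv_ji}^T=I_d .
\]
Call $m_{jv}=\sum_i|u_{jvi}|^2$ the \emph{mass} of the pair $(j,v)$, so that $\sum_j\E\,m_{jv_j}=d$. Call the pair \emph{heavy} if $m_{jv}>m$, and \emph{light} otherwise.

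Let $H$ be the expected total mass of the heavy pairs among the $(j,v_j)$. For vertices $v$, the numbers $(1-\beta)m_{jv}$ have average $1$ over all $(j,v)$. By the fixed groups, they are all at least $t$. On heavy pairs they are at least $2$, and hence at most twice their excess over $t$. Therefore $H\le2sd$.

\emph{Step 1: choosing the vertices.} Let $\mathbb P$ be the law of $(v_1,\dots,v_d)$. Define a second law $\mathbb Q$ by replacing each $v_j$ that forms a heavy pair with the dummy, independently with probability $s$. Let $h_j$ be the $\mathbb P$-probability that $(j,v_j)$ is heavy, so that $\sum_jh_j\le d/m$. Then
\[
\E_{\mathbb P}\Big(\frac{d\mathbb Q}{d\mathbb P}\Big)^2=\prod_j\Big(1+s^2h_j+\frac{s^2h_j^2}\beta\Big)\le\exp\Big(\frac{2s^2d}{\beta m}\Big)\le e^{\rho J}.
\]
Let $D$ be the total mass of the selected heavy pairs. Let $G$ be the quantity in Proposition~\ref{prop:tilt} for the vectors of the selected light pairs, and let $\Theta$ be the sum of $uu^T$ over those vectors. Under $\mathbb Q$ we have the following three facts.
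\begin{itemize}
\item $\E D=tH\le2sd$. By Markov's inequality, $D\le tH+\rho sd$ with probability at least $\rho/3$.
\item By Lemma~\ref{lem:decode}, $\E G\le t(d-H)+s\alpha md=t(d-H)+\rho sd$. Also $G$ is a sum of independent terms in $[0,m]$, and its variance is at most $md$. By Chebyshev's inequality and \eqref{eq:J}, $G\le t(d-H)+2\rho sd$ with probability $1-o(1)$.
\item $\Theta$ is a sum of independent positive semidefinite terms of trace at most $m$, and $\E\Theta\preceq I_d$. So $\E\|\Theta\|_F^2\le d+md$, and $\|\Theta\|_F^2\le d\sqrt J$ with probability $1-o(1)$.
\end{itemize}
The three events hold together with $\mathbb Q$-probability at least $\rho/4$. By Cauchy--Schwarz, their $\mathbb P$-probability is at least $(\rho/4)^2e^{-\rho J}$.

\emph{Step 2: choosing the signs.} Fix such a choice of vertices. Write $W(P)=|S_{\rm light}+S_{\rm heavy}|^2$, where the two sums are independent and symmetric. Proposition~\ref{prop:tilt} gives $|S_{\rm light}|^2\le G+\rho sd$ with probability at least $\frac12e^{-(1+\rho)J/2}$. Since $\E|S_{\rm heavy}|^2=D\le3sd$, Markov's inequality gives $|S_{\rm heavy}|^2\le D+\rho sd$ with probability at least $\rho/4$. Given both events, the inner product of the two sums is nonpositive with probability at least $\frac12$. In that case
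\[
W(P)\le G+D+2\rho sd\le(t+5\rho s)d .
\]
Altogether this has probability at least
\[
\tfrac14(\rho/4)^3e^{-(1+3\rho)J/2}\ge\tfrac14(\rho/4)^3\,d^2k^{-1+\eps/2-3\rho}.
\]
Since $3\rho<\eps/4$, this proves \eqref{eq:sound}. By Lemma~\ref{lem:sample}, $\OPT\le(t+5\rho s)d+k^{-5}$ with probability $1-o(1)$.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $t'=\tau(k^{1-\eps}/d^2,d)$. Put $Y=d/16$ in Section~\ref{sec:small} and $Y=(1-\rho s)d$ in Section~\ref{sec:big}. If the formula is satisfiable, then $\OPT\ge Y$ with probability at least $0.9$. If it is not, then with probability $1-o(1)$,
\[
\OPT\le t'Y-k^{-3}.
\]
In the first reduction this follows from \eqref{eq:gap1} and $t'\ge k^{-2}/e$. In the second it follows from \eqref{eq:tprime}, which gives $t'Y\ge(t+9\rho s)d$.

Generating the data matrices to polynomially many bits changes every value by at most $k^{-5}$, with probability $1-o(1)$. We run an algorithm with ratio $t'$, repeating it to make failure unlikely. We accept if some output has value above $t'Y-k^{-3}/2$. This decides satisfiability with bounded error in polynomial time.
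\end{proof}

\appendix
\section{Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:decode}}

Take $\zeta=\frac{\alpha^2}4\big(\frac\eta{16m}\big)^2$, $\Delta=\Delta(\zeta)$ and $\gamma=\frac{\alpha^2}4\big(\frac\eta{16m\Delta^2}\big)^2$. Suppose the vertices in question form a set $\mathcal V'$ of density at least $\alpha$. For $v\in\mathcal V'$, let
\[
S_v=\{i:|u_{vi}|\ge\sqrt\eta/4\},\qquad S'_v=\{i:|u_{vi}|\ge\sqrt\eta/(4\Delta)\}.
\]
These sets have sizes at most $16m/\eta$ and $16m\Delta^2/\eta$.

The set $\mathcal V'$ spans at least $\alpha^2|\mathcal E|/2$ edges. By property~2 of Theorem~\ref{thm:slc}, at most $\gamma(16m\Delta^2/\eta)^2|\mathcal E|=\alpha^2|\mathcal E|/4$ of them have an endpoint $v$ at which $p_{ev}$ is not injective on $S'_v$. Let $e=\{v,v'\}$ be one of the others.

Choose $i$ with $|u_{vi}|>\sqrt\eta$. The other vectors in its fiber contribute at most $\sqrt\eta/4$, so the sum over the fiber has norm above $3\sqrt\eta/4$. By consistency, so does the sum over the matching fiber at $v'$. That fiber has at most one element of $S'_{v'}$, and its remaining vectors contribute at most $\sqrt\eta/4$. So it contains an element of $S_{v'}$.

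Labeling each $v\in\mathcal V'$ at random from $S_v$ therefore satisfies $e$ with probability at least $(\eta/16m)^2$. Some labeling then satisfies a $\zeta$ fraction of all edges, which is a contradiction.\qed

\subsection{Proof of Proposition~\ref{prop:tilt}}

We construct a new law for the signs under which the sum is usually short, and then bound the likelihood ratio. Put $\theta=\rho/4$ and $\eta'=\eta/(\theta t_0)$. We take $\eta$ small enough that $\eta'\le\rho/16$. Implied constants depend only on $t_0,\rho,\omega$. By \eqref{eq:tau}, $s^2d\ge2t_0J$.

\paragraph{The target covariance.}
Let $U$ have rows $u_i^T$. Obtain $\bar U$ from $U$ by zeroing the rows with $|u_i|^2>\eta$. Put
\[
\Theta=\bar U^T\bar U,\qquad H=\bar U(\Theta+\theta I)^{-1}\bar U^T,\qquad\Gamma=I-sH .
\]
Then $0\preceq H\preceq I$, the rank of $H$ is at most $d$, and $H_{ii}\le\eta/\theta$. In particular $tI\preceq\Gamma\preceq I$. Since $x^2/(x+\theta)\ge x-\theta$,
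\[
\tr(U^THU)=\tr\big(\Theta^2(\Theta+\theta I)^{-1}\big)\ge\tr\Theta-\theta d,\qquad\text{and so}\qquad\tr(U^T\Gamma U)\le G+s\theta d .
\]

Write the Cholesky factorization as $\Gamma=(I+T)D(I+T)^T$, with $T$ strictly lower triangular and $D$ diagonal. The entry $D_i$ is a Schur complement, and the off-diagonal part of row $i$ of $\Gamma$ has squared norm at most $s^2(H^2)_{ii}\le s^2H_{ii}$. Hence
\[
\sum_jT_{ij}^2D_j=\Gamma_{ii}-D_i\le s^2H_{ii}/t\le\eta',\qquad1-D_i\le sH_{ii}/t\le s\eta' .
\]
It follows that $\|I+T\|^2\le2$ and $\|T\|\le3$, and that each row $T_i$ has $|T_i|^2\le2\eta'$. Using $D_i\ge1+\ln D_i$ and $\prod_iD_i=\det\Gamma$,
\[
(1-\eta')\|T\|_F^2\le\sum_i(\Gamma_{ii}-D_i)\le\tr(\Gamma-I)-\ln\det\Gamma\le d\Lambda(t)=J .
\]
The last step holds because at most $d$ eigenvalues of $\Gamma$ differ from $1$, and all lie in $[t,1]$. We conclude that
\begin{equation}\label{eq:frob}
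\|T\|_F^2\le(1+\rho/8)J,\qquad\|U^T(I+T)\|_F^2\le\frac{G+s\theta d}{1-s\eta'}\le G+\rho sd/2 .
\end{equation}

\paragraph{The new law.}
Let $\psi(h)=\ln\cosh(\sqrt{1-\omega^2}\,h)+\omega^2h^2/2$ be the logarithm of the moment generating function of a noisy sign. Then $\omega^2\le\psi''\le1$ and $\psi''(0)=1$. Its Legendre transform $\psi^*$ is smooth, even and at most $x^2/(2\omega^2)$. So $\psi^*(x)\le x^2/2+C_\omega x^4$ for all $x$, with a constant $C_\omega$.

Let $\mathbb P$ be the law of the independent noisy signs. Define $\mathbb Q$ sequentially. At step $i$, put $\bar c_i=\sum_{j<i}T_{ij}\xi_j$ and let $h_i$ solve $\psi'(h_i)=\bar c_i$. Draw $c_i$ from the law of a noisy sign reweighted by $e^{h_ic_i-\psi(h_i)}$, and set $\xi_i=c_i-\bar c_i$. Then $\bar c=T\xi$, $c=(I+T)\xi$ and $|h_i|\le|\bar c_i|/\omega^2$. Moreover,
\begin{equation}\label{eq:llr}
\ln\frac{d\mathbb Q}{d\mathbb P}=\sum_ih_i\xi_i+\sum_i\psi^*(\bar c_i)\le\sum_ih_i\xi_i+\tfrac12|T\xi|^2+C_\omega\sum_i\bar c_i^{\,4}.
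\end{equation}

Under $\mathbb Q$ the $\xi_i$ are martingale differences. Since $\psi''\le1$, they satisfy $\E[e^{x\xi_i}\mid\text{past}]\le e^{x^2/2}$. So their conditional second and fourth moments are at most $1$ and $16$. For the same reason, $\E\bar c_i^{\,2}\le|T_i|^2$ and $\E\bar c_i^{\,4}\le16|T_i|^4$.

For any $A\succeq0$, the difference $\xi^TA\xi-\tr A$ is at most the sum of the martingale differences
\[
A_{ii}\big(\xi_i^2-\E[\xi_i^2\mid\text{past}]\big)+2\xi_i\sum_{j<i}A_{ij}\xi_j .
\]
Their second moments sum to at most $32\|A\|_F^2$. By Chebyshev's inequality,
\begin{equation}\label{eq:quad}
\mathbb Q[\xi^TA\xi>\tr A+x]\le32\|A\|_F^2/x^2\qquad(x>0).
\end{equation}

\paragraph{Four events.}
We bound the failure probabilities under $\mathbb Q$, using \eqref{eq:frob} in each case.
\begin{enumerate}
\item Apply \eqref{eq:quad} to $A=(I+T)^TUU^T(I+T)$, for which $\|A\|_F^2\le4d\sqrt J$, with $x=\rho sd/2$. Then $|U^Tc|^2\le G+\rho sd$, except with probability $O(J^{-1/2})$.
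\item Apply \eqref{eq:quad} to $A=T^TT$, for which $\|A\|_F^2\le9\|T\|_F^2$, with $x=\rho J/8$. Then $|T\xi|^2\le(1+\rho/4)J$, except with probability $O(1/J)$.
\item The sum $\sum_ih_i\xi_i$ has mean zero and variance at most $\omega^{-4}\|T\|_F^2$. So it is at most $\rho J/4$, except with probability $O(1/J)$.
\item We have $\E\sum_i\bar c_i^{\,4}\le32\eta'\|T\|_F^2\le64\eta'J$. For small enough $\eta$, Markov's inequality gives $C_\omega\sum_i\bar c_i^{\,4}\le\rho J/8$, except with probability $\frac14$.
\end{enumerate}
For large $J_0$, all four events hold with $\mathbb Q$-probability at least $\frac12$. On their intersection, $|U^Tc|^2\le G+\rho sd$, and \eqref{eq:llr} gives $d\mathbb Q/d\mathbb P\le e^{(1+\rho)J/2}$. The intersection therefore has $\mathbb P$-probability at least $\frac12e^{-(1+\rho)J/2}$.\qed

\end{document}
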